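\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\true}{\mathsf{t}}
\newcommand{\false}{\mathsf{f}}
\newcommand{\MTLd}{\textup{MTL}$^{\downarrow}$}
\newcommand{\frz}[1]{{\downarrow}#1.\,}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\since}{\mathbin{\mathsf{S}}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\prv}{{\bullet}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\Neg}{\mathit{Neg}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\op}[1]{\textsf{#1}}
\newcommand{\eps}{\varepsilon}
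\newcommand{\exend}{\hfill$\lhd$}
\renewcommand{\phi}{\varphi}

\title{The Cost of Monitoring Data over Out-of-order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the cost of monitoring MTL with freeze quantifiers depends
on the length of the stream. Messages may be delayed, reordered, or lost,
predicates may use polynomial arithmetic, and every verdict of the
three-valued semantics of Basin, Klaedtke, and Z\u{a}linescu must be output
at once. We assign to each formula a rational exponent $e$ that depends only
on how its variables are bound, and we give a monitor that processes $N$
messages in expected time $O(N^{e+\eps})$. If $d$ values are frozen at a
single time point, the amortized time per message is $O(N^{1-1/d+\eps})$,
and it is $O(\log^3N)$ for $d=1$. The monitor improves the known worst-case
bounds for value-freezing signal temporal logic by almost a factor of $N$,
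even on complete, ordered logs. For monitors that propagate information
through a monotone network, we prove unconditionally that the exponent is
optimal for every binding pattern.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A monitor for a distributed system learns about events late and in the wrong
order, and it never learns about some of them. Basin, Klaedtke, and
Z\u{a}linescu~\cite{BKZ} showed how to reason in this situation. Their logic
\MTLd{} adds to the real-time logic MTL a freeze quantifier, which binds a
variable to a data value of the current event. Its three-valued semantics
is monotone in the monitor's knowledge, and their algorithm outputs each
verdict as soon as this semantics yields it.

The obstacle that remains is cost. Without data, the running times measured
in~\cite{BKZ} are linear in the event rate. With data, they grow faster than
linearly on all four benchmarks, and on two of them disorder makes matters
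much worse. Scalability is the open problem with which that paper ends. The
successor tool POL\'IMON shows the same contrast and names data as its
bottleneck~\cite{Klaedtke}. The difficulty is present even without disorder.
For the closely related logic STL$^*$~\cite{Brim}, the best worst-case bound
that we know for checking a complete log of length $N$ is quadratic for one
frozen variable~\cite{GP1}, and $O(N^{k+1})$ for $k$ variables~\cite{GP2}.
In essence, the log is scanned once for each valuation. The problem is
PSPACE-complete when the formula is part of the input~\cite{BKZ}, but this
does not tell us how the cost for a \emph{fixed} specification has to grow
with the stream.

In this paper, we answer this question for the whole logic. Suppose that a
temporal subformula depends on values that were frozen at $b$ time points,
and that one of these time points contributes only $d$ values, none of which
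is used in a nested freeze quantifier with temporal scope. We show that the
subformula can be monitored in total time about
\[
  N^{\,b+1-1/d}.
\]
The largest exponent that arises in this way is the \emph{exponent} of the
formula. It does not depend on the metric constraints, which may be punctual
or unbounded, on the use of past and future connectives, on the arithmetic
in the predicates, or on the order of the messages. Three of the four
benchmarks of~\cite{BKZ} have exponent $1$ and can be monitored in
polylogarithmic amortized time per message. The fourth has exponent $3/2$.

Our monitor views a valuation as a point and a message as a region, namely
the set of valuations that satisfy a predicate in the message. It partitions
the valuations hierarchically so that few regions cut each cell. Between two
messages that cut a cell, all valuations in the cell see the same stretch of
the stream, and one element of a finite semigroup summarizes this stretch. A
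late message can change very many summaries. However, we choose the
semigroup so that each summary only increases in a finite partial order.
Hence each summary changes a constant number of times during the entire run.
Monotonicity, which ensures in~\cite{BKZ} that verdicts stay valid, thus
also pays for the disorder.

We make three contributions. First, we give the monitor
(Theorem~\ref{thm:upper}). As a special case, formulas with $k$ nested
freeze quantifiers and polynomial constraints are monitored in time
$O(N^k\log^3N)$. Second, we prove that the exponent is optimal for every
binding pattern in the model of monotone networks, which covers the gates
of~\cite{BKZ} and our summaries (Theorem~\ref{thm:network}). This needs no
complexity assumption, and the hard streams are ordered and use neither
metric constraints nor arithmetic. Third, for unrestricted algorithms, we
reduce the orthogonal vectors problem to any improvement of the exponent
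(Theorem~\ref{thm:ov}). Our results are asymptotic. The constants depend
heavily on the formula, and we have not implemented the monitor.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:exp} defines
the exponent and states the results. Section~\ref{sec:types} constructs the
summaries, and Section~\ref{sec:data} presents the monitor.
Section~\ref{sec:lower} proves optimality. Related work and open questions
follow in Sections~\ref{sec:related} and~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelim}

The logic, its models, and its semantics are those of~\cite{BKZ}.
Timestamps and data values are rational numbers.

\subsubsection*{Metric Temporal Logic.}
The formulas of \MTLd{} are
\[
 \phi ::= \true \mid p(\bar x) \mid {\downarrow}^r x.\,\phi \mid \neg\phi
 \mid \phi\vee\phi \mid \prv_I\phi \mid \nxt_I\phi \mid \phi\since_I\phi
 \mid \phi\until_I\phi ,
\]
where $p$ is a predicate symbol, $r$ is a register, and $I\subseteq\Q_{\ge0}$
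is a nonempty interval with bounds in $\Q\cup\{\infty\}$. There are finitely
many predicate symbols and registers. We use the abbreviations $\wedge$,
$\to$, $\Diamond_I\phi=\true\until_I\phi$, and
$\Box_I\phi=\neg\Diamond_I\neg\phi$. We omit $I=[0,\infty)$ and usually omit
$r$. A formula is \emph{temporal} if its main connective is $\prv$, $\nxt$,
$\since$, or $\until$. After rescaling time, we may assume that all finite
interval bounds in a given formula are integers.

\subsubsection*{Observations.}
An \emph{observation} is a finite sequence of \emph{letters}
$(J_i,\sigma_i,\rho_i)$. Here $J_i$ is an interval, $\sigma_i$ is a partial
map from predicate symbols to relations, and $\rho_i$ is a partial map from
registers to values. A letter with $J_i=\{\tau\}$ is a \emph{time point} with
\emph{timestamp} $\tau$. The other letters are \emph{gaps}, and their maps
are nowhere defined. The initial observation is the single gap $[0,\infty)$.
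Each \emph{message} refines the current observation in one of three ways.
\begin{itemize}
\item[(T1)] It splits a gap $J$ at some $\tau\in J$ into the time point
 $\{\tau\}$ and the nonempty parts of $J$ to the left and to the right of
 $\tau$, which are gaps.
\item[(T2)] It removes a bounded gap.
\item[(T3)] It properly extends the maps of a time point.
\end{itemize}
Every maximal interval of $\Q_{\geq0}$ without timestamps is therefore either
a gap or has been removed as a whole. In particular, gaps are never adjacent.
A lost event leaves a gap that is never removed.

\subsubsection*{Three-valued Semantics.}
The truth values are $\true$, $\false$, and $\bot$. Negation swaps $\true$
and $\false$, and $\wedge$ and $\vee$ are the minimum and the maximum for
$\false<\bot<\true$. In the \emph{knowledge order}, $\bot$ is below the
incomparable values $\true$ and $\false$.

Let $w$ be an observation and $\nu$ a partial valuation. We write
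$\val{\phi}_{i}$ for the value of $\phi$ at the letter $i$ under $\nu$. The
atom $p(\bar x)$ has the value $\bot$ if $\sigma_i(p)$ or a value in
$\nu(\bar x)$ is undefined. Otherwise, its value says whether
$\nu(\bar x)\in\sigma_i(p)$. The value of ${\downarrow}^rx.\,\alpha$ is that
of $\alpha$ after setting $x$ to $\rho_i(r)$, which may be undefined. Let
$\tp(i)$ be $\true$ for time points and $\bot$ for gaps. With
$\Delta=\{u-v: u\in J_i,\ v\in J_j\}\cap\Q_{\ge0}$, let $\mc_I(i,j)$ be
$\true$ if $\emptyset\ne\Delta\subseteq I$, $\false$ if
$\Delta\cap I=\emptyset$, and $\bot$ otherwise. Then
\[
 \val{\alpha\until_I\beta}_i=\bigvee_{j\ge i}\Big(\tp(j)\wedge\mc_I(j,i)
 \wedge\val{\beta}_j\wedge\bigwedge_{i\le k<j}(\tp(k)\to\val{\alpha}_k)\Big),
\]
and $\val{\nxt_I\alpha}_i=c_0\vee c_1\vee c_2$ with
\begin{align*}
 c_0&=\mc_I(i,i)\wedge\val{\alpha}_i\wedge\neg\tp(i),\\
 c_1&=\mc_I(i+1,i)\wedge\val{\alpha}_{i+1}\wedge\tp(i)\wedge\tp(i+1),\\
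 c_2&=\mc_I(i+2,i)\wedge\val{\alpha}_{i+2}\wedge\neg\tp(i+1).
\end{align*}
A term that refers to a nonexistent letter is $\false$, and so is $c_0$ if
$I=\{0\}$. The clauses for $\since_I$ and $\prv_I$ are the mirror images.

\subsubsection*{Monitors.}
A \emph{verdict} for a closed formula $\phi$ is a pair $(\tau,s)$ such that
$\phi$ has the value $s\in\{\true,\false\}$ at the time point with timestamp
$\tau$. A monitor is \emph{observationally sound and complete} if, after each
message, it has output exactly the verdicts of the current observation.

A subset of $\R^d$ has \emph{complexity} at most $\kappa$ if it is defined by
a Boolean combination of at most $\kappa$ sign conditions on polynomials of
degree at most $\kappa$. We assume that the relations $\sigma_i(p)$ are given
in this form, with rational coefficients, for a constant $\kappa$. This
covers events with a bounded number of tuples, rigid predicates such as
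$x<y$ or $xy=z$, and comparisons of frozen values with current sensor
readings. The relations may be infinite.

We measure time on a word RAM with words of $\Omega(\log N)$ bits, where $N$
is the number of messages. Each number in a message occupies $O(1)$ words.
The geometric objects below have bounded complexity and are computed from
$O(1)$ input numbers. Their coefficients are thus algebraic numbers of
bounded degree with descriptions of $O(1)$ words, and operations on them,
including quantifier elimination, are exact and take constant
time~\cite{BPR}. Hidden constants depend on the formula, on $\kappa$, and on
$\eps$. Randomness affects only the running time and never the output.

\section{The Exponent of a Formula}
\label{sec:exp}

\subsection{Binding Patterns}

The rewriting rules
\[
 \frz{x}\neg\alpha\leadsto\neg\frz{x}\alpha,\qquad
 \frz{x}(\alpha\vee\beta)\leadsto(\frz{x}\alpha)\vee(\frz{x}\beta),\qquad
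 \frz{x}\alpha\leadsto\alpha\ \text{ if $x$ is not free in $\alpha$}
\]
preserve the value of a formula at every letter. We apply them exhaustively
and rename the bound variables apart. A \emph{block} is a maximal sequence of
consecutive freeze quantifiers. Each block now precedes an atom or a temporal
formula. An atom together with its block, if any, is a \emph{local formula}.
A temporal formula $\psi$ together with a nonempty block is a \emph{unit}
$\frz{\bar x}\psi$, and $\psi$ is its \emph{body}. We also treat the closed
formula $\phi$ itself as a body, the \emph{root}.

A body is built by Boolean and temporal connectives from its \emph{leaves},
which are local formulas and units. The units among the leaves are its
\emph{children}. The \emph{pattern} of $\phi$ is the resulting tree, in which
each unit is labeled with the variables of its block and the free variables
of its body.

\begin{definition}
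Let $\chi$ be a unit. Partition the free variables of its body into
\emph{groups} according to the block that binds them. One of the groups is
$\chi$'s own block. A group is \emph{flat} if none of its variables is free
in a child of $\chi$. If there are $b$ groups, then
\[
 e(\chi):=\begin{cases}
  b+1-1/d & \text{if $d$ is the least size of a flat group,}\\
  b+1 & \text{if no group is flat.}
 \end{cases}
\]
The \emph{exponent} $e(\phi)$ is the maximum of $1$ and all $e(\chi)$.
\end{definition}

The exponent depends only on the pattern.

\begin{example}
Benchmark (P4) of~\cite{BKZ} requires at every time point that
\[
 \frz{c,t,a}\Big(\pr{trans}(c,t,a)\wedge a>2000\to\Box_{[0,6]}
 \frz{t',a'}\big(\pr{trans}(c,t',a')\to\Diamond_{[0,3]}\pr{report}(t')\big)\Big).
\]
After rewriting, one unit binds only $c$. Its child is
$\frz{t'}\Diamond_{[0,3]}\pr{report}(t')$, in which $c$ is not free. Both
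units have $b=d=1$, so the exponent is $1$. The same holds for (P1) and (P2).
In (P3), a customer and a transaction are frozen together, and both occur
under a temporal connective. There $b=1$ and $d=2$, so the exponent is
$3/2$. The formula
$\frz{x}\Diamond(q\wedge\frz{y}\Box\,\pr{near}(x,y))$, where $\pr{near}$ may
say that the current reading is close to $(x+y)/2$, has exponent $2$. \exend
\end{example}

\subsection{Main Results}

\begin{theorem}
\label{thm:upper}
Let $\phi$ be a closed formula with exponent $e$, and let $\eps>0$. There is
an observationally sound and complete monitor for $\phi$ that processes the
first $N$ messages of every stream in expected time $O(N^{e+\eps})$, for all
$N$. If $e$ is an integer, the bound is $O(N^e\log^3N)$. If $e=1$, the
monitor is deterministic.
\end{theorem}

\begin{corollary}
\label{cor:depth}
A closed formula with at most $k\geq1$ nested freeze quantifiers can be
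monitored in expected time $O(N^k\log^3N)$. The same bound holds for checking
it on a finite log under the Boolean semantics.
\end{corollary}
\begin{proof}
Rewriting does not increase the nesting depth. A unit with a child has
$b\le k-1$. In a unit without children, all groups are flat and $bd\le k$.
Its exponent is $b\leq k$ if $d=1$, and less than $k/2+1\le k$ if $d\ge2$.
Thus $e\le k$. For a finite log, append a time point that is marked with a
fresh proposition $\pr{stop}$, and remove all gaps before it. Conjoin
$\neg\pr{stop}$ to the arguments of all future connectives. By induction,
every subformula has its Boolean value at each time point of the log.
\end{proof}

The corollary applies to STL$^*$ in the pointwise semantics of~\cite{GP2},
with polynomial constraints and rational numbers.

We next define the model for our lower bound. A \emph{monotone network} is a
circuit with gates of fan-in at most two. Each wire carries a value from a
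partial order of bounded size, and each gate computes a monotone function. A
network \emph{for $\phi$ on an observation $w$} has a three-valued input,
under the knowledge order, for each nullary predicate symbol and each time
point at which $w$ leaves this symbol undefined. For each time point, it has
two Boolean outputs. They say whether $\phi$ is $\true$ and whether it is
$\false$ there, once $w$ is extended by the inputs. The network may depend
arbitrarily on $w$, including all timestamps and data values. The state of
the monitor in~\cite{BKZ} is a circuit over the three-valued connectives
through which truth values are propagated. Written with binary gates, it is
such a network.

\begin{theorem}
\label{thm:network}
Let $\phi$ be a closed formula with exponent $e$, and let $\eps>0$.
\begin{enumerate}
\item[(a)] On every observation obtained by $N$ messages, $\phi$ has a
 monotone network with $O(N^{e+\eps})$ gates.
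\item[(b)] If $e>1$, there is a formula $\phi'$ with the same pattern as
 $\phi$ and the following property. For infinitely many $N$, some observation
 obtained by $N$ messages admits no monotone network for $\phi'$ with fewer
 than $N^{e-\eps}$ gates.
\end{enumerate}
The formula $\phi'$ has only future connectives and no metric constraints.
The messages in (b) arrive in timestamp order, and each relation has at most
one tuple.
\end{theorem}

In the \emph{$k$-orthogonal vectors problem}, we are given $k$ families of
$H$ vectors in $\{0,1\}^m$. We must decide whether one vector can be chosen
from each family so that the coordinatewise product is zero.

\begin{theorem}
\label{thm:ov}
Let $e>1$ and $\phi'$ be as in Theorem~\ref{thm:network}(b). If an
observationally sound and complete monitor for $\phi'$ runs in time
$O(N^{e-\delta})$ for some $\delta>0$, then the $k$-orthogonal vectors
problem can be solved in time $H^{k-\delta'}m^{O(1)}$ for some $k\ge2$ and
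$\delta'>0$.
\end{theorem}

Such reductions have traditionally been combined with the strong exponential
time hypothesis. We do not do so, since the exponential time hypothesis has
recently been reported to be false (see~\cite{MIT}). We claim only the
reduction, and no lower bound for unrestricted algorithms.

\section{Monotone Summaries of Time Intervals}
\label{sec:types}

In this section, we summarize any interval of an observation by an element of
a finite ordered semigroup. We first express the semantics in positive
first-order logic, and we then remove the metric.

\subsection{Reduction to Positive First-order Logic}

A \emph{signal} is a finite tuple of subsets of $\Q$, viewed as monadic
predicates. We consider first-order formulas over $\Q$ whose atoms are
$P(u)$, for such a predicate $P$, and $u<v+c$, for an integer $c$. A formula
is \emph{positive} if negations occur only in front of atoms of the second
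kind. A positive formula stays true when the signal grows.

For an observation $w$, let $T$ be the set of its timestamps, and let $E$ be
the set of rationals that lie in no letter. Let $\Neg:=(-\infty,0)$, which is
a subset of $E$. For a formula $\gamma$ and a partial valuation $\nu$, put
\[
 \gamma^+:=E\cup\bigcup\{J_i:\val{\gamma}_i=\true\},\qquad
 \gamma^-:=E\cup\bigcup\{J_i:\val{\gamma}_i=\false\}.
\]
We write $\gamma^{\pm}_\nu$ when we need to name $\nu$.

\begin{lemma}
\label{lem:positive}
Let $\psi$ be a body. The sets $\psi^+$ and $\psi^-$ are defined by positive
formulas in $\Neg$, $T$, $E$, and the sets $\lambda^+,\lambda^-$ for the
leaves $\lambda$ of $\psi$. These formulas do not depend on $w$ or $\nu$.
Moreover, for every $\gamma$, the sets $\gamma^\pm_\nu$ only grow when $w$ is
refined or $\nu$ is extended.
\end{lemma}
\begin{proof}
It suffices to treat each connective. We have $\true^+=\Q$, $\true^-=E$,
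$(\neg\alpha)^\pm=\alpha^\mp$, $(\alpha\vee\beta)^+=\alpha^+\cup\beta^+$, and
$(\alpha\vee\beta)^-=\alpha^-\cap\beta^-$. Let $(\forall t'\sim t)\,\xi$
abbreviate
\[
 \forall t'\,\Big(\Neg(t')\vee\big(t'\ne t\wedge\exists v\,(T(v)\wedge
 (t\le v\le t'\vee t'\le v\le t))\big)\vee\xi\Big).
\]
This formula is positive if $\xi$ is. For $t\in J_i$, it says that $\xi$
holds for all $t'\in J_i$. Each of the following four sets is the union of
$E$ and the set of all $t$ that satisfy the formula next to it:
\begin{align*}
 (\alpha\until_I\beta)^+&:\quad \exists u\ge t\,\big(T(u)\wedge\beta^+(u)
   \wedge((\forall t'\sim t)\,u-t'\in I)\wedge\forall v\in[t,u)\ \alpha^+(v)\big),\\
 (\alpha\until_I\beta)^-&:\quad (\forall t'\sim t)\,\forall u\,\big(u-t'\notin I
   \vee\beta^-(u)\vee\exists v\in[t',u)\,(T(v)\wedge\alpha^-(v))\big),\\
 (\nxt_I\alpha)^+&:\quad T(t)\wedge\exists u>t\,\big(T(u)\wedge u-t\in I\wedge
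   \alpha^+(u)\wedge\forall v\in(t,u)\ E(v)\big),\\
 (\nxt_I\alpha)^-&:\quad (\forall t'\sim t)\,\forall u>t'\,\big(u-t'\notin I
   \vee\alpha^-(u)\vee\exists v\in(t',u)\ T(v)\big).
\end{align*}
To see this, let $t\in J_i$, and recall that $\tp$ is never $\false$.

The disjunct $j$ in the semantics of $\until_I$ is $\true$ iff $j$ is a time
point, $\mc_I(j,i)=\val{\beta}_j=\true$, and $\alpha$ is $\true$ at all
letters $k$ with $i\le k<j$. If $u$ is the timestamp of $j$, these are the
letters that meet $[t,u)$. This gives the first line. The disjunct $j$ is
$\false$ iff no $t'\in J_i$ and $u\in J_j$ satisfy $u-t'\in I$, or $\beta$ is
$\false$ at $j$, or $\alpha$ is $\false$ at a time point $k$ with
$i\le k<j$. The timestamps of such time points are those in $[t',u)$. This
gives the second line. Points of $E$ impose no condition, since they lie in
$\alpha^+$ and in $\beta^-$.

For $\nxt_I$, only $c_1$ can be $\true$, which gives the third line. Now let
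$u>t'\in J_i$ with $u\notin E$. There is no timestamp in $(t',u)$ iff one of
the following holds: $u\in J_i$, and then $i$ is a gap; $u\in J_{i+1}$; or
$u\in J_{i+2}$ and $i+1$ is a gap. These cases correspond to $c_0$, $c_1$,
and $c_2$. For the first case, note that the nonnegative differences within
a gap form an interval $[0,\ell)$. This interval meets $I$ in a positive
number iff it meets $I$ and $I\ne\{0\}$. This gives the fourth line. The
past connectives are symmetric.

The last claim follows by induction on $\gamma$. The sets $T$ and $E$ grow,
and the claim is clear for atoms. For the Boolean and temporal connectives,
it follows from positivity. For a freeze quantifier, note that after a
refinement, a point $t\notin E$ either lies in $E$ or lies in a letter whose
register map extends the previous one.
\end{proof}

\subsection{Removing the Metric}

An \emph{order formula} uses $<$, $=$, a predicate $Z$ for the integers, and
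monadic signal predicates. It is positive if no signal predicate occurs under
a negation. For a predicate $P$ and an integer $j$, define the \emph{shift}
$P^{(j)}:=\{u:u+j\in P\}$. The next lemma is a version of the stacking
technique of~\cite{ORW} that preserves positivity and does not bound time.

\begin{lemma}
\label{lem:shift}
Every positive formula $\xi(t)$ is equivalent to a positive order formula in
finitely many shifts of the predicates of $\xi$.
\end{lemma}
\begin{proof}
Let $C\ge1$ bound the absolute values of the constants in $\xi$. For a fixed
integer $g$, the condition $\lfloor u\rfloor-\lfloor v\rfloor<g$ is
expressible with $<$ and $Z$, by counting the integers between $u$ and $v$.

A \emph{placement} of variables $x_1,\dots,x_k$ partitions them into clusters
and gives each $x_i$ an integer offset $j_i$. We represent $x_i$ as
$u_i+j_i$. A tuple $\bar u$ is \emph{$s$-separated} if
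$\lfloor u_i\rfloor=\lfloor u_l\rfloor$ whenever $x_i$ and $x_l$ are in the
same cluster, and $|\lfloor x_i\rfloor-\lfloor x_l\rfloor|>2^sC$ otherwise.
We show by induction that for each subformula $\zeta(\bar x)$ of quantifier
rank at most $s$ and each placement, some positive order formula in $\bar u$
agrees with $\zeta$ on all $s$-separated tuples. The lemma is the case of one
variable with offset $0$.

The atom $P(x_i)$ becomes $P^{(j_i)}(u_i)$. Consider $x_i<x_l+c$, and let
$g=j_l+c-j_i$. Within a cluster we have $|u_i-u_l|<1$. Thus the atom is true
if $g>0$, false if $g<0$, and equivalent to $u_i<u_l$ if $g=0$. Across
clusters we have $\lfloor x_i\rfloor\ne\lfloor x_l\rfloor+c$. Thus the atom
is equivalent to $\lfloor u_i\rfloor-\lfloor u_l\rfloor<g$. Negations of
these atoms, conjunctions, and disjunctions are immediate.

For $\exists x\,\zeta$, we distinguish finitely many cases. If
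$\lfloor x\rfloor=\lfloor x_i\rfloor+h$ for some $i$ and some
$|h|\le2^{s-1}C$, we put $x$ in the cluster of $x_i$ with offset $j_i+h$.
Otherwise, $x$ forms a new cluster with offset $0$. In each case, the
extended tuple is $(s-1)$-separated, and the condition on the new variable
$u$ is expressible with $<$ and $Z$. We take the disjunction over all cases
of the formulas ``there is a $u$ that satisfies the condition and the
translation of $\zeta$.'' Universal quantifiers are dual.
\end{proof}

\subsection{Types}

Fix a positive order formula $\xi(t)$, and let $r\ge1$ bound its quantifier
rank. Consider nonempty linear orders labeled with $Z$ and the signal
predicates. The \emph{type} of such an order is the set of the positive
sentences of rank at most $r$ that it satisfies. There are finitely many
types, and we order them by inclusion. The type of an interval in a signal is
the type of the induced substructure.

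\begin{lemma}
\label{lem:types}
\begin{enumerate}
\item[(a)] The type of a fixed interval only grows when the signal grows.
\item[(b)] The type of a concatenation is a monotone function of the types of
 its two parts. Hence the types form a finite semigroup.
\item[(c)] The truth of $\xi(\tau)$ is a monotone function of the types of
 $(-\infty,\tau)$, $\{\tau\}$, and $(\tau,\infty)$.
\item[(d)] The type of an interval on which the signal is constant can be
 computed in constant time.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds by positivity. For (b) and (c), we use the
Ehrenfeucht--Fra\"iss\'e game for positive
formulas~\cite{Stolboushkin,Kuperberg}. The type of $A$ is contained in that
of $B$ iff Duplicator wins the following $r$-round game. Spoiler may move in
either structure. The chosen pairs must preserve $<$, $=$, and $Z$ in both
directions, and the signal predicates from $A$ to $B$. Winning strategies on
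the parts of two concatenations combine into a winning strategy on the whole.
This proves (b). With an initial pair of pebbles on the middle parts, it also
proves (c).

For (d), singletons are trivial, so consider an open interval. All nonempty
open intervals of $\Q$ are order-isomorphic. For a given label, a bounded
open interval that contains $m$ integers therefore has the type $g(zg)^m$,
where $g$ and $z$ are fixed types. This sequence is ultimately periodic in
$m$. Unbounded open intervals have only three isomorphism types per label.
\end{proof}

The finitely many tables for these functions depend only on $\xi$. They are
part of the monitor's program.

\section{Monitoring with Data Values}
\label{sec:data}

We first solve a problem on signals that depend on a parameter
(Sections~\ref{sec:signals} to~\ref{sec:classifier}). We then assemble the
monitor from instances of this problem (Section~\ref{sec:main}).

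\subsection{Parametric Signals}
\label{sec:signals}

Fix a positive formula $\xi(t)$ over predicates $P_1,\dots,P_k$, and a
dimension $d\ge1$. There is one signal for each $y\in\R^d$, and all signals
are initially empty. The following operations arrive online.
\begin{itemize}
\item $\op{AddAll}(i,J)$ adds the interval $J$ to $P_i$ in all signals.
\item $\op{AddSome}(i,\tau,A)$ adds the point $\tau$ to $P_i$ in the signals
 of all $y\in A$. The set $A\subseteq\R^d$ has complexity at most $\kappa$.
\item $\op{Watch}(y,\tau)$ asks to be reported as soon as $\xi(\tau)$ holds
 in the signal of $y$.
\end{itemize}
For each $i$, the sets $J$ and $\{\tau\}$ in the operations on $P_i$ are
promised to be pairwise disjoint.

\begin{theorem}
\label{thm:signal}
Given $n$, a sequence of at most $n$ operations can be processed online in
time $O(n\log^3n)$ if $d=1$, and in expected time $O(n^{2-1/d+\eps})$ if
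$d\ge2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:shift}, we may assume that $\xi$ is an order formula. Each
operation then turns into $O(1)$ operations on shifts, and the promise is
preserved. The theorem now follows from Lemmas~\ref{lem:propagate}
and~\ref{lem:classifier} below.
\end{proof}

\subsection{Data Structure}

We call the $\op{AddSome}$ operations \emph{ranges}, the $\op{Watch}$
operations \emph{queries}, and both \emph{items}. The \emph{time} of an item
is its argument $\tau$.

\begin{definition}
A \emph{classifier} is a rooted tree of bounded degree in which each node $v$
has a list $L_v$ of items. Each range outside $L_v$ is either \emph{accepted}
or \emph{rejected} at $v$. We require the following.
\begin{enumerate}
\item[(C1)] The root lists all items. If $u$ is a child of $v$, then
 $L_u\subseteq L_v$, and a range that is accepted or rejected at $v$ has the
 same status at $u$.
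\item[(C2)] If $L_v$ contains a query $(y,\tau)$, then $y$ belongs to the set
 $A$ of each range accepted at $v$, and to that of no range rejected at $v$.
\item[(C3)] For each query, some leaf lists this query and nothing else.
\end{enumerate}
\end{definition}

At a child $u$ of $v$, we store the status only for the ranges in
$L_v\setminus L_u$. When an item arrives, we may insert it into lists,
discard subtrees, and create nodes. At a surviving node, the status of an old
item never changes. We charge one unit of \emph{work} for an insertion into a
list, and $1+|L_v|$ units for creating a child of $v$.

\begin{lemma}
\label{lem:propagate}
If a classifier is maintained with total work $W$, then the $n$ operations
can be processed in additional time $O((W+n)\log n)$.
\end{lemma}
\begin{proof}
The \emph{signal of a node} $v$ results from all $\op{AddAll}$ operations and
the ranges accepted at $v$. It only grows during the lifetime of $v$. The
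\emph{marks} of $v$ are the times of the items in $L_v$. The \emph{pieces} of
$v$ are the singletons of its marks and the maximal open intervals without
marks. We put an extra node above the root. It has the same list and signal
as the root, and its marks also include the endpoints of all $\op{AddAll}$
intervals. Each node stores its pieces in a search tree, together with their
types in its own signal.

At the extra node, the signal is constant on each piece, so
Lemma~\ref{lem:types}(d) applies. To process $\op{AddAll}(i,J)$, we add the
endpoints as marks and visit the pieces inside $J$. By the promise, each
piece is visited at most $k$ times. The total time is $O(n\log n)$.

Now let $u$ be a child of $v$. Each piece of $u$ is a union of consecutive
pieces of $v$. The signals of $u$ and $v$ differ only at marks of $v$, due to
the ranges in $L_v$ that are accepted at $u$. The node $u$ keeps a balanced
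tree $B_u$ whose leaves are the pieces of $v$, with their types in the signal
of $u$. For an open piece, this is the type stored at $v$. For a singleton,
it is obtained from the type stored at $v$ by adding the predicates of at
most $k$ ranges. Each inner node of $B_u$ stores the product of the types
below it. By Lemma~\ref{lem:types}(b), the type of a piece of $u$ is then a
product of $O(\log n)$ stored types. Creating $u$ takes time
$O((1+|L_v|)\log n)$.

An \emph{event} at $v$ is the insertion of an item into $L_v$, the creation
of a piece, or a change of the type of a piece. For each operation, we first
update the classifier and then process events from the top down. For each
event at $v$, every child $u$ updates $O(1)$ leaves of $B_u$. It then
recomputes the types of its affected pieces and generates its own events.
This takes time $O(\log n)$ per event, and it restores all stored types.

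A piece is a fixed interval in a growing signal. By
Lemma~\ref{lem:types}(a), its type changes $O(1)$ times. Thus the number of
events at $v$ is linear in $1+|L_v|$, taken at the end of $v$'s lifetime. The
total number of events is $O(W+n)$.

Finally, consider the leaf of a query $(y,\tau)$. By (C2) and (C3), its
signal is the signal of $y$, and its pieces are $(-\infty,\tau)$, $\{\tau\}$,
and $(\tau,\infty)$. When the leaf is created, and after each of its events,
we evaluate $\xi(\tau)$ by Lemma~\ref{lem:types}(c). We report the query the
first time the result is true.
\end{proof}

\subsection{Maintaining a Classifier}
\label{sec:classifier}

Queries and ranges both arrive online, so the classifier must be balanced for
both. We say that a set \emph{crosses} a connected region if one of its
nonzero defining polynomials has a zero in the region. If it does not cross
the region, then it contains the region or is disjoint from it.

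We use the following form of polynomial partitioning. For all $d$ and
$\kappa$, there is a constant $c\ge1$ with this property. Let $D$ be a fixed
integer, and consider at most $q$ points and at most $m$ sets of complexity
at most $\kappa$ in $\R^d$, where $q\ge D^d$ and $m\ge D$. In expected time
$O(q+m)$, one can compute a nonzero polynomial $f$ of degree at most $2D$
such that the connected components of $\{f\ne0\}$, called \emph{cells},
satisfy the following.
\begin{enumerate}
\item[(G1)] Each cell contains at most $cq/D^d$ of the points and is crossed
 by at most $cm/D$ of the sets.
\item[(G2)] There are at most $cD^d$ cells, and every set of complexity at
 most $\kappa$ crosses at most $cD^{d-1}$ of them.
\end{enumerate}
For (G1), apply Guth's theorem~\cite{Guth}, in the algorithmic form of
Agarwal, Aronov, Ezra, and Zahl~\cite{AAEZ}, once to the points and once to
the zero sets of the defining polynomials. Then multiply the two results.
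The algorithm computes its polynomial from a sample of constant size. The
bounds in (G2) hold for every $f$ of this degree~\cite{BB}.

\begin{lemma}
\label{lem:classifier}
For at most $n$ items, a classifier can be maintained with work and time
$O(n\log^2n)$ if $d=1$, and with work and expected time $O(n^{2-1/d+\eps})$
if $d\ge2$.
\end{lemma}
\begin{proof}
\emph{Dimension one.} We assign lexicographically ordered keys to the $j$th
item. A query $(y,\tau)$ has the key $(y,0,j)$. A range with the set $A$ has
the keys $(x,-1,j)$ and $(x,1,j)$, for $x=0$ and for each boundary point $x$
of $A$. Membership in $A$ is constant on all possible query keys in an
interval of the key order that contains no key of this range.

We use a binary search tree in which each node owns an interval of the key
order and each leaf contains exactly one key. A node lists the items that
have a key in its interval. It accepts or rejects each other range according
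to the constant membership just noted. A new key splits a leaf. We keep the
tree weight-balanced by partial rebuilding~\cite{Overmars}. Building a
subtree with $h$ keys costs $O(h\log h)$, and the rebuilt subtrees have
$O(\log n)$ keys per insertion, amortized. Hence an item costs $O(\log^2n)$.

\emph{Higher dimensions.} We prove a stronger claim by induction on $d$, for
all $\kappa$. Costs cover both work and expected time, and we measure them in
units of $\log^2n$. Let $q,\lambda\ge1$, and suppose that there are never
more than $q$ queries and $\lambda q^{1/d}$ ranges. Some of them are given
initially, and $a$ queries and $a'$ ranges are inserted later. We claim that
the total cost is at most $B(q)+aU(q)+a'V(q)$, where
\[
 B(q)=O(\lambda q^{1+\eps}),\qquad U(q)=O(\lambda q^{\eps}),\qquad
 V(q)=O(q^{1-1/d+\eps}).
\]
The lemma follows with $q=n$ and $\lambda=n^{1-1/d}$, after decreasing
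$\eps$. We have shown the claim for $d=1$.

Let $d\geq2$. Choose $D$ so large that $\theta:=(2c/D)^d$ satisfies
$c(2c)^d\theta^{\eps}\le1/2$. If $q\le D^d$, the root gets one leaf for each
query, and this leaf tests its point against each range. The claim holds in
this case. Otherwise, we divide the run into epochs. An epoch ends after
$\lfloor q/D^d\rfloor$ new queries or $\lfloor\lambda q^{1/d}/D\rfloor$ new
ranges. At the start of an epoch, we discard the root's children, compute $f$
for the current items, and create two kinds of children.

First, each cell gets a child. It lists the queries in the cell and the
ranges that cross the cell. It accepts the other ranges that contain the cell
and rejects the rest. By (G1), throughout the epoch it lists at most
$2cq/D^d\le\theta q$ queries and at most
$2c\lambda q^{1/d}/D=\lambda(\theta q)^{1/d}$ ranges. We build its subtree
recursively, with the parameters $\theta q$ and $\lambda$.

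Second, we handle the queries on $\{f=0\}$ by projection, following~\cite{AMS}.
Choose a direction in $\{0,\dots,2D\}^d\setminus\{0\}$ on which the leading
form of $f$ does not vanish. Let $\pi\colon\R^d\to\R^{d-1}$ be a rational
projection along it. Each line in this direction contains at most $2D$ zeros
of $f$. Let $S_h$ be the set of the zeros that are the $h$th on their line.
The sets $S_1,\dots,S_{2D}$ partition $\{f=0\}$. They have bounded
complexity, and $\pi$ is injective on each of them. For $y\in S_h$, we
therefore have $y\in A$ iff $\pi(y)\in\pi(A\cap S_h)$. Each $S_h$ gets a
child that lists all ranges and the queries in $S_h$. Its subtree is a
classifier in dimension $d-1$ for the projected items, with the parameters
$q$ and $\lambda$ and a larger constant $\kappa$. The induction hypothesis
applies because $q^{1/d}\le q^{1/(d-1)}$. Its three bounds are within those
that we claim.

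Conditions (C1) to (C3) hold by construction. A new query enters one child.
By (G2), a new range enters at most $cD^{d-1}$ children of the first kind. We
charge each rebuilding to the insertions that ended the previous epoch. This
yields
\begin{align*}
 B(q)&\le cD^d\,B(\theta q)+O(\lambda q^{1+\eps}),\\
 U(q)&\le U(\theta q)+O(\lambda q^{\eps})+O\big(B(q)/q\big),\\
 V(q)&\le cD^{d-1}\,V(\theta q)+O(q^{1-1/d+\eps})
        +O\big(B(q)/(\lambda q^{1/d})\big).
\end{align*}
By the choice of $D$, each of $cD^d\theta^{1+\eps}$, $\theta^\eps$, and
$cD^{d-1}\theta^{1-1/d+\eps}$ is at most $1/2$. Solving the recurrences in
the order shown gives the claim.
\end{proof}

\subsection{Main Procedure and Correctness}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that a bound $N$ on the number of messages is known. When it is
exceeded, we double it and replay the stream without repeating verdicts. This
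costs a constant factor.

\emph{Entries.} Whenever a letter is created or its register map changes, we
create an \emph{entry} $(t,\rho)$. Here $t$ is a point of the letter's
interval and $\rho$ is its register map. Each letter has one \emph{current}
entry, and an entry that ceases to be current never becomes current again.
There are $O(N)$ entries.

Let $\chi=\frz{\bar x}\psi$ be a unit with the groups $X_1,\dots,X_b$, where
$X_b$ is its own block. A tuple $\bar a=(a_1,\dots,a_b)$ of entries defines a
partial valuation $\nu_{\bar a}$, in which the variables of $X_i$ read their
registers from $a_i$. Let $t_{\bar a}$ be the point of $a_b$. We process each
message bottom-up in the pattern and maintain the following invariant, for
all tuples $\bar a$ and signs $s\in\{+,-\}$:
\begin{equation}
\label{eq:inv}
 \text{$\chi$ has reported $(\bar a,s)$}\quad\text{iff}\quad
 t_{\bar a}\in\psi^s_{\nu_{\bar a}} .
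\end{equation}
The root is treated as a unit with a single, empty group.

\emph{Passing values upward.} For each $\bar a'=(a_1,\dots,a_{b-1})$ and each
sign $s$, the unit maintains a set $P^s_{\chi,\bar a'}$. Suppose that it
reports $((\bar a',a),s)$ while $a$ is the current entry of a letter with the
interval $J$. It then adds $J$ to this set, unless $J$ is already contained
in it. A later letter is contained in or disjoint from any earlier one, so
the added intervals are pairwise disjoint. We have
\begin{equation}
\label{eq:child}
 E\cup P^s_{\chi,\bar a'}=\chi^s_{\nu_{\bar a'}} .
\end{equation}
Indeed, by~\eqref{eq:inv}, the interval $J$ is contained in the right-hand
side when it is added. It remains so by Lemma~\ref{lem:positive}. Conversely,
if $\chi$ has the value given by $s$ at a letter, then~\eqref{eq:inv} shows
that the report for the letter's current entry has been made.

\emph{Establishing the invariant.} Suppose that $\chi$ has a flat group, and
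let $Y$ be one of least size $d$. We run one instance of
Theorem~\ref{thm:signal} for each sign $s$, each subset $Y'\subseteq Y$, and
each choice of entries for the $b-1$ other groups. The parameter
$y\in\R^d$ gives the values of the variables in $Y'$. The other variables of
$Y$ are undefined, and their coordinates are ignored. The instance's formula
is the definition of $\psi^s$ from Lemma~\ref{lem:positive}, with each set
$\lambda^\pm$ replaced by the union of $E$ and a predicate $P_\lambda^\pm$.
The instance receives the following operations.
\begin{itemize}
\item The predicates $\Neg$, $T$, and $E$ are updated by $\op{AddAll}$.
\item Let $\lambda$ be a child of $\chi$. Since $Y$ is flat, the chosen
 entries determine the valuation of the free variables of $\lambda$. The
 intervals added to the corresponding sets in~\eqref{eq:child} are passed on
 by $\op{AddAll}$.
\item Let $\lambda$ be a local formula. Its value is $\bot$ at gaps. At a
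 time point $\tau$, it is $\bot$ until its relation and all its arguments are
 defined, and then it does not change. At that moment, the sets of the $y$
 that make it $\true$ and $\false$ have complexity at most $\kappa$. We pass
 them on by $\op{AddSome}$. If no variable of $Y$ occurs in $\lambda$, we use
 $\op{AddAll}$ with the interval $\{\tau\}$ instead.
\item Each entry that defines exactly the variables $Y'$ of $Y$ completes the
 chosen entries to a tuple $\bar a$. We call $\op{Watch}(y,t_{\bar a})$,
 where $y$ holds the values from this entry. The unit reports $(\bar a,s)$
 when this query is reported.
\end{itemize}
An instance is created once its chosen entries exist, and it then first
receives all earlier operations. The disjointness promise holds. After a
message has been processed, the signal of $y$ describes the leaves of $\psi$
under the corresponding valuation. Lemma~\ref{lem:positive} thus
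gives~\eqref{eq:inv}. A report made in the middle of a message is also
correct, since the formula is positive and the signal only grows.

If no group is flat, we choose entries for all $b$ groups and use a dummy
parameter of dimension one. Each instance then has a single query. For the
root, we use a dummy parameter and one query per entry. When the root reports
the current entry of a time point, the monitor outputs the corresponding
verdict, unless it has done so before. By~\eqref{eq:inv}, the monitor is
observationally sound and complete.

\emph{Cost.} Each instance receives $O(N)$ operations. A unit with a flat
group has $O(N^{b-1})$ instances. It costs $O(N^{b+1-1/d+\eps})$ if $d\ge2$,
and $O(N^b\log^3N)$ if $d=1$. A unit without a flat group has $O(N^b)$
instances and costs $O(N^{b+1}\log^3N)$. The root costs $O(N\log^3N)$. The
bookkeeping takes time $O(\log N)$ per operation or report. If $e$ is an
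integer, every unit with $d\geq2$ has an exponent smaller than $e$, and we
choose $\eps$ below the difference. If $e=1$, all instances have dimension
one and use no randomness.
\end{proof}

\section{Optimality of the Exponent}
\label{sec:lower}

\subsection{The Monitor as a Network}

\begin{proof}[Proof of Theorem~\ref{thm:network}(a)]
Run the monitor on the messages that produce $w$. Defining a nullary
predicate creates no entry and causes only $\op{AddAll}$ operations. Hence it
changes no classifier. In each instance, make all relevant shifts of the
endpoints of $w$'s letters marks of the extra node. The pieces and the trees
$B_u$ are then independent of the inputs.

Consider a piece of the extra node. Each predicate is constant on it. Its
value there is fixed by $w$, or read from an input, or given by the answer to
a query of a child unit, namely the query for the current entry of the letter
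concerned. The type of the piece is a monotone function of these $O(1)$
values. By the proof of Lemma~\ref{lem:propagate}, each other stored type is
a monotone function of one stored type or a product of $O(\log N)$ stored
types. The answer to a query is a monotone function of three stored types.
These dependencies are acyclic. An instance with work $W$ thus yields
$O((W+N)\log N)$ gates, and the cost analysis of Section~\ref{sec:main}
bounds their total number.
\end{proof}

\subsection{A Hard Formula for Every Pattern}

An instance of the \emph{$k$-cover problem} consists of $k$ families, each
with $H$ subsets of $[m]=\{1,\dots,m\}$, and a set $G\subseteq[m]$. It is
positive if $G$ together with one set from each family covers $[m]$.

\begin{lemma}
\label{lem:cover}
Let $\phi$ have exponent $e>1$. There are integers $d\ge1$ and $k=ed\ge2$ and
a formula $\phi'$ with the same pattern such that the following holds. From
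$k$ families as above, one can construct in time $H^dm^{O(1)}$ a stream of
$O(H^dm)$ messages in timestamp order. In the resulting observation, the
proposition $\pr{given}$ is undefined at certain time points, each associated
with some $j\in[m]$. Let $G\subseteq[m]$. Set $\pr{given}$ to $\true$ at the
time points associated with elements of $G$, and leave it undefined at the
others. Then $\phi'$ is $\true$ at the timestamp $0$ iff the cover instance
is positive.
\end{lemma}
\begin{proof}
Let $\chi$ be a unit with $e(\chi)=e$. Let $X_1,\dots,X_b$ be its groups,
ordered from the outermost block to the innermost. If some group is flat, let
$d$ be the least size of a flat group, and let $k=bd+d-1$. Otherwise, let
$d=1$ and $k=b+1$. In both cases, $k=ed\geq2$.

We assign $d$ families to each group and call the other $k-bd$ families
\emph{spare}. In a flat group, we choose $d$ variables, one for each of its
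families, and call them \emph{selectors}. A selector will hold an index in
$[H]$. In a group $X_i$ that is not flat, we choose a variable $x_i$ that is
free in a child of $\chi$, and we assign $X_i$ to one such child. The
variable $x_i$ will hold an index in $[H^d]$, which encodes one set from each
of the $d$ families.

\emph{The formula.} We keep all blocks and give each variable its own
register. We replace the body of each unit $\eta$, and that of the root, by
\[
 \Diamond\big(\pr{core}_\eta\vee(\pr{nil}(\bar y)\wedge\eta_1'\wedge\dots
 \wedge\eta_l')\big).
\]
Here $\bar y$ lists the free variables of the old body, and
$\eta'_1,\dots,\eta'_l$ are the new versions of those children that do not
occur in $\pr{core}_\eta$. The predicates $\pr{nil}$, one for each arity,
will always be empty. The second disjunct only serves to preserve the
pattern. The cores are as follows.
\begin{itemize}
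\item Let $\eta$ be a proper ancestor of $\chi$, possibly the root, and let
 $\vartheta$ be its child on the path to $\chi$. The core is
 $\pr{pick}_i\wedge\vartheta'$ if the block of $\vartheta$ binds $X_i$, and
 it is $\vartheta'$ if this block binds no group of $\chi$.
\item The core of $\chi$ is
 \[
  \pr{start}\wedge\Big(\Big(\neg\pr{elem}\vee\pr{given}\vee
  \nxt\big(\pr{item}\until\textstyle\bigvee_x\pr{has}_x(x)\big)
  \vee\bigvee_{\vartheta}\vartheta'\Big)\until\pr{end}\Big).
 \]
 Here $x$ ranges over the selectors, and $\vartheta$ ranges over the children
 of $\chi$ to which a group is assigned.
\item The core of such a child $\vartheta$ is $\bigvee_i\pr{tab}_i(x_i,z)$.
 Here $X_i$ ranges over the groups assigned to $\vartheta$, and $z$ is a
 variable of $\vartheta$'s block.
\item All other cores are $\neg\true$.
\end{itemize}

\emph{The stream.} The timestamps are $0,1,2,\dots$, and all bounded gaps are
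removed. Unless stated otherwise, registers hold $0$ and relations are empty.
The stream has three sections.
\begin{enumerate}
\item For $i=1,\dots,b$ in this order, and for each of the $H^d$ choices from
 the families of $X_i$, there is a time point with $\pr{pick}_i$. The
 registers of the chosen variables of $X_i$ hold this choice.
\item For each choice from the spare families, there is a segment that begins
 with a $\pr{start}$ time point and ends with an $\pr{end}$ time point. In
 between, consider each $j\in[m]$ that the chosen spare sets do not cover.
 There is an $\pr{elem}$ time point associated with $j$, at which all
 registers hold $j$ and $\pr{given}$ is undefined. It is followed by one time
 point with $\pr{item}$ and $\pr{has}_x(a)$ for each selector $x$ and each
 $a\in[H]$ such that the $a$th set in the family of $x$ contains $j$.
\item For each group $X_i$ that is not flat, each $a\in[H^d]$, and each $j$
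 covered by the $d$ sets that $a$ encodes, there is a time point with
 $\pr{tab}_i(a,j)$.
\end{enumerate}
The first and third sections have length $O(H^dm)$. If some group is flat,
the second section has $H^{d-1}$ segments of length $O(Hm)$. Otherwise, it
has $H$ segments of length $O(m)$.

\emph{Correctness.} With $\wedge$ taken as primitive, only atoms are negated
in $\phi'$. The value $\true$ of a temporal formula must be witnessed by time
points, and there are no gaps between time points. Hence $\phi'$ is $\true$
at $0$ iff it holds in the usual sense on the finite word of the time points,
where an undefined $\pr{given}$ is read as false.

The ancestors' cores range existentially over one $\pr{pick}_i$ time point
for each $i$. The body of $\chi$ ranges over the segments. Together, they
range over all choices of one set from each family. The core of $\chi$ checks
each $j$ that the spare sets miss. The disjunct $\pr{given}$ holds iff
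$j\in G$. The disjunct with $\nxt$ scans exactly the $\pr{item}$ time points
that follow, so it holds iff a set chosen by a selector contains $j$. A child
$\vartheta'$ freezes $z$ to $j$ and looks it up in the third section. It
holds iff the sets chosen for one of its groups cover $j$. Thus $\phi'$ holds
iff some choice covers $[m]$ together with $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ov}]
Replace each vector by the set of its zero coordinates, and take
$G=\emptyset$. Run the monitor on the stream of Lemma~\ref{lem:cover}, and
check whether it outputs $(0,\true)$. We may assume that $\delta\le e-1$.
The time is then $H^{d(e-\delta)}m^{O(1)}=H^{k-d\delta}m^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}(b)]
Alon and Boppana~\cite{AB} proved that, for each fixed $s\ge3$, a monotone
Boolean circuit that detects cliques of size $s$ in graphs on $n$ vertices
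has $\Omega(n^s/\log^sn)$ gates. We encode cliques as covers, following the
reduction to orthogonal vectors in~\cite{ABDN}.

Fix $\ell\ge2$, and let $s=k\ell$. We split the unknown vertices
$v_1,\dots,v_s$ into $k$ parts of size $\ell$. The ground set consists of the
tuples $(i,j,u,u')$ with $1\le i<j\le s$ and $u,u'\in[n]$, so $m=O(n^2)$.
Each part has a family with one set for each of its $H=n^\ell$ assignments.
This set contains $(i,j,u,u')$ iff the assignment gives $v_i$ a value other
than $u$ or gives $v_j$ a value other than $u'$. The families do not depend
on the graph. Let $G$ contain $(i,j,u,u')$ iff $\{u,u'\}$ is an edge. A
choice of $v_1,\dots,v_s$ leaves exactly the tuples $(i,j,v_i,v_j)$ to be
covered by $G$. Hence the instance is positive iff the graph has a clique of
size $s$.

Consider a monotone network for $\phi'$ on the observation of
Lemma~\ref{lem:cover}, which is obtained by $N=O(n^{d\ell+2})$ messages.
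Replace each wire by Boolean wires that say ``the value is at least $a$,''
one for each element $a$ of its partial order. For a monotone gate $g$, the
condition $g(x,x')\ge a$ is the disjunction of the conditions
$x\ge a_1\wedge x'\ge a_2$ over all pairs with $g(a_1,a_2)\ge a$. Each gate
thus turns into $O(1)$ monotone Boolean gates. Set the input associated with
$(i,j,u,u')$ to $\true$ if $\{u,u'\}$ is an edge, and to $\bot$ otherwise.
Every Boolean input wire is then a constant or an edge variable, and the
output for the verdict $(0,\true)$ detects cliques of size $s$. Since
$s=ed\ell$, the number of gates is
\[
 \Omega(n^{ed\ell}/\log^sn)=\Omega\big(N^{\,e\cdot d\ell/(d\ell+2)}/\log^sN\big).
\]
For a sufficiently large $\ell$ and all large $n$, this exceeds $N^{e-\eps}$.
\end{proof}

\section{Related Work}
\label{sec:related}

We group the closest work by its treatment of disorder, its treatment of
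data, and the techniques that we borrow from it.

\subsubsection*{Out-of-order Streams}

The semantics and its monotonicity are due to Basin et al.~\cite{BKZ}, as is
the idea of monitoring by propagating values through a circuit. Their monitor
and POL\'IMON~\cite{Klaedtke} keep separate gates for each relevant
valuation, whereas we share summaries among valuations.
TimelyMon~\cite{RST} monitors metric first-order temporal logic on
out-of-order events and gains throughput by parallelism. Amarilli, Labbe, and
Paperman~\cite{ALP} study the time and space needed to decide membership in a
regular language when the letters arrive out of order. Their words have a
known length and carry neither timestamps nor data.

\subsubsection*{Data Values}

Brim et al.~\cite{Brim} introduced STL$^*$. Ghorbel and Prabhu~\cite{GP1,GP2}
give offline algorithms that save almost a factor of $N$ on traces in which
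subformulas hold on few intervals. For polynomial constraints,
Corollary~\ref{cor:depth} obtains this saving on all traces, and online.
Their algorithms also allow other constraint functions, and~\cite{GP2}
computes robustness values, which we do not consider. Feng, Lohrey, and
Quaas~\cite{FLQ} analyze path checking on data words when the formula is part
of the input. Boja\'nczyk and Parys~\cite{BP} evaluate XPath queries with
data equalities in linear time with the help of finite monoids. Their result
is a static precedent for the case of one variable that is tested only for
equality.

\subsubsection*{Techniques}

Balanced trees of semigroup products are the standard tool for dynamic word
problems~\cite{FMS}. Positive games go back to
Stolboushkin~\cite{Stolboushkin}, and Kuperberg~\cite{Kuperberg} developed
them for words. Contracting what a subproblem cannot change is familiar from
offline dynamic algorithms~\cite{Eppstein}. The exponent $1-1/d$ comes from
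geometric range searching~\cite{CW,AMS,AAEZ}. In range searching, however,
the objects that match a query are combined in any order, whereas our
products must follow time and must be kept current for all past queries.
Reductions from orthogonal vectors to logical queries appear
in~\cite{GIKW}. The combinatorial core of our lower bound is the theorem of
Alon and Boppana~\cite{AB}. Our part is to realize it within each binding
pattern, with a stream short enough to match the upper bound.

\section{Conclusion}
\label{sec:concl}

We have given a monitor for all of \MTLd{} whose running time is governed by
a syntactic exponent, and we have shown that no monotone network achieves a
smaller exponent for all formulas of a pattern. In this model, the polynomial
cost of monitoring comes from the way in which values are frozen. Real-time
constraints, polynomial arithmetic, and out-of-order delivery do not raise
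it.

Several questions remain. An individual formula can be easier than the
hardest formula of its pattern. For unrestricted algorithms, we have a
reduction but no lower bound. Our monitor discards no history, and we bound
its memory only by its running time. Finally, the semigroups that we
construct can be enormous. An implementation would need small ordered
semigroups for the specifications that occur in practice.

\end{document}
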